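# Nearest Shapes under Rigid Motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nearest neighbor search in a database of $n$ shapes under the distance
$$\mathtt d_R(A,B)=\min_g \mathtt d_H(A,gB),$$
where $\mathtt d_H$ is the Hausdorff distance and $g$ ranges over rigid motions. For unions of $s$ simplices in fixed dimension (polygonal curves, polygons, meshes, solids) we give a deterministic data structure with space $s^{O(1)}n^{1+\varepsilon}$, query time $s^{O(1)}\log^{O(1)}n$, and approximation factor $O(\varepsilon^{-1}\log\log s)$. The same bounds hold for planar shapes bounded by algebraic arcs. If rotations are not allowed, they hold for curved shapes in every fixed dimension. No bound depends on the size of the shapes or on a resolution parameter. To our knowledge such guarantees were known only for finite point sets, even without motions. An asymptotically smaller factor would improve Indyk's bound for $\ell_\infty$.

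## 1 Introduction

A *shape* is a nonempty compact set $A\subset\mathbb R^d$, where $d\ge2$ is fixed. Its distance function is
$$v_A(x)=\min_{p\in A}\|x-p\|,$$
and the Hausdorff distance between two shapes is $\mathtt d_H(A,B)=\|v_A-v_B\|_\infty$. In shape matching [AG00] position and orientation are usually irrelevant, so one uses
$$\mathtt d_R(A,B)=\min_g\mathtt d_H(A,gB),$$
where $g$ ranges over compositions of a rotation and a translation. Reflections can be allowed by also trying a mirror image of $B$.

In the *retrieval problem* we preprocess $n$ shapes so that a *$c$-nearest neighbor* of a query shape can be found quickly. This is a stored shape whose distance to the query is at most $c$ times the smallest one. We want polynomial space, and query time polynomial in $\log n$ and in the complexity of a single shape.

We say that a set has *complexity $s$* if it is given by a Boolean formula of size at most $s$ in polynomial inequalities, where the degrees and the number of variables are bounded by constants. A function has complexity $s$ if its graph does. Throughout, $s\ge4$, $n\ge2$, and logarithms are base 2. The parameter $\varepsilon\in(0,1]$ is a constant, and exponents written $O(1)$ do not depend on it. We use the real RAM with exact roots of bounded-degree polynomials.

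Most of our work concerns a single radius $r$. A *$(c,r)$-structure* returns either nothing or a stored object within distance $cr$ of the query. It must return an object whenever one lies within distance $r$. A standard reduction (Appendix A) turns such structures into a nearest neighbor structure.

### 1.1 Our Results

Every structure below is deterministic, is built in polynomial time, uses $s^{O(1)}n^{1+\varepsilon}$ space, and returns an $O(\varepsilon^{-1}\log\log s)$-nearest neighbor.

We start with functions of complexity $s$ under the sup norm, such as terrains or splines. Here the query time is $s^{O(1)}\log^3n$ (Theorem 2.1). Applied to distance functions, this solves the retrieval problem for all shapes of complexity $s$ under $\mathtt d_H$, with or without translations (Corollary 2.1).

Next we allow rotations. For unions of $s$ simplices in $\mathbb R^d$ we obtain the same bounds under $\mathtt d_R$ (Theorem 3.1). This problem contains nearest neighbor search in $\ell_\infty^{\Omega(s)}$ (Lemma 3.1), for which $O(\log\log s)$ is the best known factor with these resources.

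Finally we treat all planar shapes of complexity $s$ under $\mathtt d_R$, with query time $s^{O(1)}\log^4n$ (Theorem 4.1). We do not resolve the case of curved shapes with rotations in dimension $d\ge3$.

### 1.2 Relation to Earlier Work, and Main Obstacles

**Vectors and finite point sets.** Indyk [Ind01] gave an $O(\varepsilon^{-1}\log\log k)$-approximate structure for $\ell_\infty^k$, with space about $kn^{1+\varepsilon}$ and query time $k\log^{O(1)}n$. Andoni, Croitoru and Pătraşcu [ACP08] showed that his trade-off is optimal for deterministic decision trees. See [WZ26] for a recent account. We use his splitting rule, and reprove it as Lemma 2.2.

The closest earlier work is by Farach-Colton and Indyk [FI99]. They embed the Hausdorff metric on $s$-point sets into $\ell_\infty$ and then apply Indyk's structure. Backurs and Sidiropoulos [BS16] give an embedding of all scales at once, with distortion $s^{O(s+d)}$. To use these results on a continuous shape one must sample it. A single segment of length $L$ needs about $L/r$ samples at radius $r$, and this is not bounded in terms of $n$ and $s$.

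**Continuous shapes.** Brüning, Cheng, Driemel and Huang [BCDH] study nearest neighbor search among polygonal curves and regions. Their exact method uses an arrangement in the parameter space of all queries, so the exponent of $n$ in the space bound grows with the complexity of the query.

**Distance functions and landmarks.** A shape can be described by the values of $v_A$ at finitely many landmarks. This is the MinDist sketch of Phillips and Tang [PT19], whose bounds for general shapes involve the ratio between the domain size and a resolution. For $\mathtt d_H$ such a ratio is unavoidable with fixed point landmarks, since a short gap can be placed anywhere along a long segment. We therefore keep all landmarks, and group them into $s^{O(1)}$ regions chosen from the data. Each region then plays the role of one coordinate of $\ell_\infty$.

**Alignment.** Translations can be removed with a reference point, as shown by Alt, Behrends and Blömer [ABB95]. For finite sets, Goodrich, Mitchell and Orletsky [GMO99] remove rotations by pinning a few points one after another. We follow this plan for polyhedral shapes. The added difficulty is that a vertex of one shape may be far from every vertex of a nearby shape.

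A curved shape may have no useful vertex at all, as with an ellipse that is almost a circle. In the plane we handle this by first clustering the shapes by rotation invariants. We then choose a separate alignment rule for each cluster.

**Semialgebraic tools.** We use two standard facts. In both, the degrees and the total number of variables are bounded by constants.

- **(F1)** *Quantifier elimination* [BPR06]. A set defined by a first-order formula of size $s$ has complexity $s^{O(1)}$. Such a description, and a point of the set if there is one, can be computed in time $s^{O(1)}$.
- **(F2)** *Cuttings* [CEGS91, AM94]. Given a list of $N$ polynomials on $\mathbb R^D$ and $t\ge2$, one can partition $\mathbb R^D$ into $t^{O(1)}$ cells of constant complexity, so that on each cell all but at most $N/t$ of the polynomials have constant sign. This takes deterministic time polynomial in $N$ and $t$.

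By (F1), maximizing or minimizing over a constant number of variables increases complexity only polynomially. In particular $v_A$ has complexity $s^{O(1)}$, and every distance in this paper can be evaluated in time $s^{O(1)}$.

## 2 Search Among Semialgebraic Functions

In this section $P$ is a multiset of functions $\mathbb R^D\to\mathbb R$ of complexity $s$, and a query $q$ is another such function. We assume that all of them are at finite sup distance from each other. Functions on a fixed semialgebraic subset of $\mathbb R^D$ are extended by zero.

A *test* is a real-valued map $\phi$ on these functions with $|\phi(f)-\phi(f')|\le\|f-f'\|_\infty$.

### 2.1 Tests from a Cutting

We do not try to preserve all distances in $P$. It is enough to have a few tests that detect when a function is far from typical.

**Lemma 2.1.** *There is a bound $M=s^{O(1)}$, independent of $|P|$, with the following property. In polynomial time one can find at most $M$ nonnegative tests $\phi_K$ such that*

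1. *each $\phi_K$ vanishes on at least $|P|/4$ members of $P$, and*
2. *$\|f-f'\|_\infty\le2\max_K\max\{\phi_K(f),\phi_K(f')\}$ for all $f,f'\in P$.*

*Each test takes $O(1)$ space and can be evaluated in time $s^{O(1)}$.*

*Proof.* By (F1), each epigraph $\{(x,y)\mid y\ge f(x)\}\subset\mathbb R^{D+1}$ is described by at most $s'=s^{O(1)}$ polynomials. Apply (F2) with $t=2s'$ to the list of all these polynomials, which has length at most $s'|P|$. This gives at most $M=s^{O(1)}$ cells.

On a cell $K$, at most $|P|/2$ of the polynomials fail to have constant sign. So for at least $|P|/2$ members of $P$, the cell lies either inside the epigraph or outside it. Call $K$ *high* if it lies inside at least $|P|/4$ epigraphs. Otherwise call it *low*; it is then disjoint from at least $|P|/4$ epigraphs. Writing $a_+=\max\{a,0\}$, define
$$\phi_K(f)=\begin{cases}\sup_{(x,y)\in K}\,(f(x)-y)_+&\text{if $K$ is high},\\[2pt] \sup_{(x,y)\in K}\,(y-f(x))_+&\text{if $K$ is low}.\end{cases}$$
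Property 1 holds by construction. The value changes by at most $\|f-f'\|_\infty$ when $f$ is replaced by $f'$, so it is finite and $\phi_K$ is a test. It can be evaluated by (F1).

For property 2, fix $x$ and suppose $f(x)\ge f'(x)$. Let $y=(f(x)+f'(x))/2$, and let $K$ be the cell containing $(x,y)$. If $K$ is high, then $f(x)-f'(x)=2(f(x)-y)\le2\phi_K(f)$. If $K$ is low, then $f(x)-f'(x)=2(y-f'(x))\le2\phi_K(f')$. ∎

### 2.2 Covering the Data by Clusters

We rescale the functions so that $r=1$, and set
$$\tau=\frac1{4M},\qquad J=\Big\lceil\log_{1+\varepsilon}\log\frac1\tau\Big\rceil,\qquad \Gamma=10J=O(\varepsilon^{-1}\log\log s).$$
The next lemma is the splitting argument of Indyk [Ind01].

**Lemma 2.2.** *Suppose a test $\phi$ is zero on at least $\tau|P|$ members of $P$, and is at least $5J$ on at least $\tau|P|$ members. Then there are nonempty $P_-,P_+\subset P$, each of size at most $(1-\tau)|P|$, with*
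$$|P_-|^{1+\varepsilon}+|P_+|^{1+\varepsilon}\le|P|^{1+\varepsilon}.$$
*Moreover, one comparison on $\phi(q)$ selects one of the two sets, and the selected set contains every $f\in P$ with $\|f-q\|_\infty\le1$.*

*Proof.* Choose $\psi\in\{\phi,\,5J-\phi\}$ so that at most half of $P$ has $\psi<5J/2$. Let $p_j$ be the fraction of $P$ with $\psi\le2j$. Then $\tau\le p_0\le\dots\le p_J\le1/2$.

If $p_j<p_{j+1}^{1+\varepsilon}$ for all $j<J$, then $p_0<2^{-(1+\varepsilon)^J}\le\tau$, a contradiction. So $p_{j+1}^{1+\varepsilon}\le p_j$ for some $j<J$. Put
$$P_-=\{f\in P\mid\psi(f)\le2j+2\},\qquad P_+=\{f\in P\mid\psi(f)>2j\}.$$
These contain fractions $p_{j+1}$ and $1-p_j$ of $P$. Both fractions lie in $(0,1-\tau]$, and
$$p_{j+1}^{1+\varepsilon}+(1-p_j)^{1+\varepsilon}\le p_j+(1-p_j)=1.$$
Select $P_-$ if $\psi(q)\le2j+1$, and $P_+$ otherwise. The last claim holds because $\psi$ is a test. ∎

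**Lemma 2.3.** *Let $|P|=n$. In polynomial time one can construct a family of clusters $C\subset P$, each of diameter at most $\Gamma$, with*
$$\sum_C|C|^{1+\varepsilon}\le n^{1+\varepsilon},$$
*together with a search tree of size $O(n^{1+\varepsilon})$. Given $q$, the tree returns in time $s^{O(1)}\log n$ the names of $O(\log n)$ clusters whose union contains every $f\in P$ with $\|f-q\|_\infty\le1$.*

*Proof.* We build the tree recursively. At a node with nonempty multiset $P'$, apply Lemma 2.1 to $P'$. There are two cases.

*Case 1: some $\phi_K$ is at least $5J$ on at least $\tau|P'|$ members.* Since $\tau\le1/4$, Lemma 2.2 applies. The node stores the comparison, and has children for $P'_-$ and $P'_+$.

*Case 2: there is no such test.* Let $C$ consist of the members on which all tests are less than $5J$. Then $|P'\setminus C|\le M\tau|P'|=|P'|/4$, and $C$ has diameter at most $10J=\Gamma$ by Lemma 2.1. The node stores the cluster $C$. It has one child, for $P'\setminus C$, unless that set is empty.

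A query follows the comparisons down the tree and reports every cluster on its path. A function within distance 1 of $q$ stays in the current multiset until it is placed in a reported cluster. At a leaf the whole multiset is a cluster, so this eventually happens.

Each step shrinks the multiset to at most $1-\tau$ times its size, and a step in Case 2 shrinks it to at most a quarter. Hence a path has $O(M\log n)$ nodes and $O(\log n)$ clusters.

The bound on $\sum_C|C|^{1+\varepsilon}$ follows by induction, using Lemma 2.2 in Case 1 and $a^{1+\varepsilon}+b^{1+\varepsilon}\le(a+b)^{1+\varepsilon}$ in Case 2. In particular there are at most $n^{1+\varepsilon}$ cluster nodes. They include all leaves, so the binary nodes are fewer still. Each node is built in polynomial time. ∎

Lemma 2.3 gives a $(\Gamma+1,r)$-structure with space $s^{O(1)}n^{1+\varepsilon}$ and query time $s^{O(1)}\log n$. We compare $q$ with one member of each reported cluster, and return a member that is within distance $(\Gamma+1)r$. Now we apply Lemma A.1, using $\varepsilon/2$ in place of $\varepsilon$ to absorb the logarithmic factors in the space.

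**Theorem 2.1.** *A set of $n$ functions of complexity $s$ can be preprocessed in deterministic polynomial time into a structure of size $s^{O(1)}n^{1+\varepsilon}$. For every query function of complexity $s$, it returns an $O(\varepsilon^{-1}\log\log s)$-nearest neighbor under the sup norm in time $s^{O(1)}\log^3n$.*

For a shape $A$, let $\ell(A)$ be the vector of its smallest coordinates, and put $\bar A=A-\ell(A)$, as in [ABB95]. Since $\|\ell(A)-\ell(B)\|\le\sqrt d\,\mathtt d_H(A,B)$, we have
$$\min_{u\in\mathbb R^d}\mathtt d_H(A,B+u)\;\le\;\mathtt d_H(\bar A,\bar B)\;\le\;(1+\sqrt d)\min_{u\in\mathbb R^d}\mathtt d_H(A,B+u).\tag{2.1}$$
Applying Theorem 2.1 to the functions $v_A$, or to the functions $v_{\bar A}$, gives the following.

**Corollary 2.1.** *The bounds of Theorem 2.1 hold for shapes of complexity $s$ in $\mathbb R^d$, both under $\mathtt d_H$ and under $\mathtt d_H$ minimized over translations.*

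## 3 Polyhedral Shapes under Rigid Motions

In this section a shape $A$ is given as a union of at most $s$ simplices, of any dimensions. The set $V(A)$ of their vertices has size at most $m=(d+1)s$.

### 3.1 Reduction from $\ell_\infty$

It is well known that $\ell_\infty$ embeds into the Hausdorff metric on the line. We check that motions do not make the problem easier. For $x\in[0,L]^k$ put $W=10L(k+1)$ and
$$A(x)=\{\pm We_1\}\cup\{\pm(10Li+x_i)e_1\mid1\le i\le k\}.$$

**Lemma 3.1.** *For $x,y\in[0,L]^k$ we have $\frac12\|x-y\|_\infty\le\mathtt d_R(A(x),A(y))\le\|x-y\|_\infty$.*

*Proof.* The identity motion gives the upper bound, so $\delta=\mathtt d_R(A(x),A(y))\le L$. The points of each set are at least $9L$ apart. An optimal motion therefore induces a bijection $A(x)\to A(y)$ that changes distances by at most $2\delta$.

Only the pair $\pm We_1$ has distance more than $2W-9L$, so $-We_1$ is sent to one of $\pm We_1$. The distances from either of these to the points of $A(y)$ are $0$, $2W$ and $W\pm(10Lj+y_j)$. The only one within $2L$ of $W+10Li+x_i$ is $W+10Li+y_i$. Hence $|x_i-y_i|\le2\delta$. ∎

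So a factor $o(\log\log s)$, with polynomial space and query time $(s\log n)^{O(1)}$, would improve on [Ind01]. This is a reduction and not an unconditional lower bound, since the bounds of [ACP08] hold only in restricted models.

### 3.2 Alignment by Sharp Vertices

Let $E$ be a nonzero linear subspace of $\mathbb R^d$, let $V\subset E$ have at most $m$ points, and put $\kappa=17dm^2$. Call $a\in V$ *sharp* if every nonempty finite $V'\subset E$ has a point $b$ with
$$\|a-b\|\le\kappa\,\mathtt d_H(\operatorname{conv}V,\operatorname{conv}V').$$
This property is preserved by isometries of $E$.

**Lemma 3.2.** *Let $L=\max_{v\in V}\|v\|$. In time $m^{O(1)}$ one can find a sharp $a\in V$ with $\|a\|\ge L/2$.*

*Proof.* Identify $E$ with $\mathbb R^k$, and choose a unit vector $u_0$ with $Lu_0\in V$. Put $N=m^2$ and consider the grid
$$u=u_0+\frac{z}{3N\sqrt k},\qquad z\in\{1,\dots,N\}^k.$$
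All its points satisfy $\|u-u_0\|\le1/3$.

A unit vector $t$ has a coordinate of absolute value at least $1/\sqrt k$. Along a grid line in that coordinate direction, the values $\langle u,t\rangle$ are at least $1/(3Nk)$ apart. So at most a $1/N$ fraction of the grid has $|\langle u,t\rangle|<\eta$, where $\eta=1/(6dN)$. Since $V$ has fewer than $N$ pairs, searching the grid yields $u$ with
$$|\langle u,v-v'\rangle|\ge\eta\|v-v'\|\qquad\text{for all }v,v'\in V.$$

Let $a$ maximize $\langle u,\cdot\rangle$ on $V$. Then $\frac43\|a\|\ge\langle u,a\rangle\ge\langle u,Lu_0\rangle\ge\frac23L$, so $\|a\|\ge L/2$. By convexity of the norm,
$$\langle u,a-p\rangle\ge\eta\|a-p\|\qquad\text{for all }p\in\operatorname{conv}V.$$

Given $V'$, let $\delta$ be the Hausdorff distance between the two hulls. Let $b$ maximize $\langle u,\cdot\rangle$ on $V'$, so that $\langle u,b\rangle\ge\langle u,a\rangle-\frac43\delta$. Choose $p\in\operatorname{conv}V$ within $\delta$ of $b$. Then $\langle u,a-p\rangle\le\frac83\delta$, and therefore
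$$\|a-b\|\le\delta+\frac{8\delta}{3\eta}=(1+16dm^2)\delta\le\kappa\delta.\qquad∎$$

A *copy* of a shape is its image under a rigid motion. We now fix one copy of each stored shape, and let the query try polynomially many.

**Lemma 3.3.** *In time $s^{O(1)}$ one can compute from $A$ a copy $\hat A$, and from $B$ and $r>0$ a list $\mathcal L$ of $s^{O(1)}$ copies of $B$, with the following property. If $\mathtt d_R(A,B)\le r$, then some $B'\in\mathcal L$ has $\mathtt d_H(\hat A,B')\le2\cdot5^{d-1}r$.*

*Proof.* Let $E_i=\operatorname{span}(e_i,\dots,e_d)$, with orthogonal projection $\pi_i$. A rotation of $E_i$ acts on $\mathbb R^d$ by fixing $e_1,\dots,e_{i-1}$. We will use that neither projections nor convex hulls increase $\mathtt d_H$.

*The copy $\hat A$.* Translate $A$ so that a sharp point of $V(A)$ is at the origin. Then, for $i=1,\dots,d-1$, apply Lemma 3.2 to the projection under $\pi_i$ of the current vertex set. Rotate $E_i$ so that the resulting point lies on the nonnegative $e_i$-axis. Later rotations fix this axis and commute with $\pi_i$. So the final copy $\hat A$ has these properties:

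- the origin is sharp in $V(\hat A)$;
- for $1\le i<d$, a point $a_i=\|a_i\|e_i$ is sharp in $\pi_iV(\hat A)$, and $\|\pi_ip\|\le2\|a_i\|$ for all $p\in\hat A$.

*The list.* Put $r_i=2\cdot5^ir$. We build lists $\mathcal L_0,\dots,\mathcal L_{d-1}$ from $B$ and $r$ alone, so that $\mathtt d_R(A,B)\le r$ implies
$$\mathtt d_H(\hat A,hB')\le r_i\quad\text{for some }B'\in\mathcal L_i\text{ and some rotation }h\text{ of }E_{i+1}.\tag{3.1}$$
The only rotation of the line $E_d$ is the identity, so $\mathcal L=\mathcal L_{d-1}$ proves the lemma.

Let $Y$ be a set of $O(m\kappa^d)$ points such that every point within $\kappa r$ of $V(B)$ is within $r$ of $Y$. Put $\mathcal L_0=\{B-y\mid y\in Y\}$. Suppose $\mathtt d_H(\hat A,gB)\le r$. Since the origin is sharp, $g^{-1}(0)$ is within $\kappa r$ of $V(B)$. So $\|g(y)\|\le r$ for some $y\in Y$. If $h$ is the linear part of $g$, then $h(B-y)=gB-g(y)$. This proves (3.1) for $i=0$.

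Now let $1\le i<d$ and $\delta=r_{i-1}$. For each $B'\in\mathcal L_{i-1}$ take a set $Y\subset E_i\setminus\{0\}$ of $O(m\kappa^d)$ points, such that every point of $E_i$ within $\kappa\delta$ of $\pi_iV(B')$ is within $\delta$ of $Y$. For each $y\in Y$ choose a rotation $\sigma_y$ of $E_i$ with $\sigma_yy=\|y\|e_i$, and add $\sigma_yB'$ to $\mathcal L_i$.

Let $B'$ and $h$ satisfy (3.1) for $i-1$. Since $a_i$ is sharp and $h$ commutes with $\pi_i$, some $y\in Y$ has $\|hy-a_i\|\le\delta$. Let $\beta$ be a rotation in a two-dimensional subspace of $E_i$ that contains $hy$ and $e_i$, taking $hy/\|y\|$ to $e_i$. If $a_i=0$, then $\beta$ fixes every point of $\hat A$. Otherwise, in operator norm,
$$\|\beta-I\|=\left\|\frac{hy}{\|y\|}-\frac{a_i}{\|a_i\|}\right\|\le\frac{2\delta}{\|a_i\|}.$$
In both cases each $p\in\hat A$ moves by $\|(\beta-I)\pi_ip\|\le4\delta$. The rotation $h'=\beta h\sigma_y^{-1}$ fixes $e_1,\dots,e_i$, and
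$$\mathtt d_H(\hat A,h'\sigma_yB')\le\mathtt d_H(\hat A,\beta\hat A)+\mathtt d_H(\beta\hat A,\beta hB')\le5\delta=r_i.$$
This proves (3.1). Each of the $d$ stages multiplies the length of the list by $s^{O(1)}$. ∎

We store the functions $v_{\hat A}$ in a $(\Gamma+1,\,2\cdot5^{d-1}r)$-structure from Section 2, and query it with $v_{B'}$ for every $B'\in\mathcal L$. Any shape returned is within $2\cdot5^{d-1}(\Gamma+1)r$ of $B$ under $\mathtt d_R$. By Lemma 3.3, some shape is returned if one lies within $r$. Lemma A.1 then gives the theorem.

**Theorem 3.1.** *A set of $n$ shapes in $\mathbb R^d$, each a union of at most $s$ simplices, can be preprocessed in deterministic polynomial time into a structure of size $s^{O(1)}n^{1+\varepsilon}$. For every query shape of the same kind, it returns an $O(\varepsilon^{-1}\log\log s)$-nearest neighbor under $\mathtt d_R$ in time $s^{O(1)}\log^3n$.*

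## 4 Curved Shapes in the Plane

In this section $d=2$, and shapes are arbitrary nonempty compact sets of complexity $s$. We identify the plane with $\mathbb C$ and rotations with the unit circle $\mathbb T$. For a function $f$ on $\mathbb T\times\mathbb R^2$ and $y\in\mathbb T$, define the *shift* $f^y(z,x)=f(yz,x)$. Let
$$\mathtt d_\circ(f,f')=\min_{y\in\mathbb T}\|f^y-f'\|_\infty .$$

To a shape $A$ we assign the function
$$f_A(z,x)=v_{A_z}(x),\qquad\text{where }A_z=zA-\ell(zA).$$
It has complexity $s^{O(1)}$, and by (2.1) the map $y\mapsto f_A^y$ is continuous in the sup norm. If $\mathtt d_H(A,yB+u)\le r$, then (2.1) gives $\mathtt d_H(A_z,B_{yz})\le3r$ for every $z$. Conversely, $A_1$ and $B_y$ are copies of $A$ and $B$. Hence
$$\mathtt d_R(A,B)\le\mathtt d_\circ(f_A,f_B)\le3\,\mathtt d_R(A,B).\tag{4.1}$$

So it suffices to search the multiset $P$ of the functions $f_A$ under $\mathtt d_\circ$, with query $q=f_B$. We rescale so that $r=1$. All functions below have complexity $s^{O(1)}$ by (F1). Thus one value $\Gamma=O(\varepsilon^{-1}\log\log s)$ serves for every use of Lemma 2.3.

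**Clustering by invariants.** For $\alpha\in[0,2]$ and $(x,w,t)\in\mathbb R^2\times\mathbb T\times\mathbb R$, define
$$\omega_f(\alpha)=\max_{|y-1|\le\alpha}\|f^y-f\|_\infty,\qquad F_f(x,w,t)=\min_{z\in\mathbb T}\max\{f(z,x)-t,\;t-f(wz,x)\}.$$
The first function measures how much a small rotation can change $f$. The second is negative when, starting from some angle, rotating by $w$ carries the value at the landmark $x$ from below $t$ to above $t$.

Let the *signature* $\Sigma_f$ consist of $\omega_f/2$ and $F_f$, viewed as one function on the disjoint union of their domains. Both parts are unchanged by shifts of $f$. Both change by at most $\|f-f'\|_\infty$ when $f$ is replaced by $f'$. Therefore
$$\|\Sigma_f-\Sigma_{f'}\|_\infty\le\mathtt d_\circ(f,f').\tag{4.2}$$

We apply Lemma 2.3 to the signatures, and regard its clusters as subsets of $P$. Members of one cluster may still be far apart under $\mathtt d_\circ$. However, a single landmark aligns all of them. Put $\Lambda=4\Gamma+5$.

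**Lemma 4.1.** *For each cluster $C$ one can compute $\alpha\in(0,2]$ and a rotation $z_f\in\mathbb T$ for each $f\in C$, such that $\omega_f(\alpha)\le\Lambda$ for all $f\in C$ and the following holds. Given $q$, one can compute in time $s^{O(1)}$ a set $Z\subset\mathbb T$ of size $s^{O(1)}$. Whenever $f\in C$ and $\|q^y-f\|_\infty\le1$, some $b\in Z$ has $|b-yz_f|\le\alpha$.*

*Proof.* Fix $f_0\in C$. We will choose $\alpha$ with $\omega_{f_0}(\alpha)\le2\Gamma+5$. Signatures in $C$ differ by at most $\Gamma$, so this gives $\omega_f(\alpha)\le\Lambda$ for all $f\in C$.

*Case 1: $\omega_{f_0}(2)<2\Gamma+5$.* Take $\alpha=2$, all $z_f=1$, and $Z=\{1\}$.

*Case 2: $\omega_{f_0}(2)\ge2\Gamma+5$.* The function $\omega_{f_0}$ is continuous and vanishes at 0. So we can choose $\alpha>0$ with $\omega_{f_0}(\alpha)=2\Gamma+5$. Then there are $w,z\in\mathbb T$ and $x\in\mathbb R^2$ with $|w-1|\le\alpha$ and
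$$f_0(wz,x)-f_0(z,x)\ge2\Gamma+4.$$
Here the sign can be arranged by replacing $(w,z)$ with $(w^{-1},wz)$. Let $t$ be the average of the two values, so that $F_{f_0}(x,w,t)\le-\Gamma-2$. Every $f\in C$ then has $F_f(x,w,t)\le-2$. This means that we can choose $z_f$ with
$$f(z_f,x)\le t-2,\qquad f(wz_f,x)\ge t+2.$$
All of these choices can be computed by (F1).

We store $x$ and $t$. Given $q$, let $Z$ be the boundary in $\mathbb T$ of $\{z\mid q(z,x)\le t\}$. This subset of the circle has complexity $s^{O(1)}$, so it has $s^{O(1)}$ boundary points.

If $\|q^y-f\|_\infty\le1$, then $q(yz_f,x)\le t-1$ and $q(wyz_f,x)\ge t+1$. A shortest arc from $yz_f$ to $wyz_f$ therefore contains a point $b\in Z$, and $|b-yz_f|\le|w-1|\le\alpha$. ∎

**Smoothing within a cluster.** Lemma 4.1 aligns the query with error $O(\Gamma)$. Searching at that radius would give a factor $O(\Gamma^2)$. Trying finer angles need not help, because $f$ may change quickly over an angle much smaller than $\alpha$. So we replace $f$ by its classical Lipschitz lower envelope in the angle. With $\lambda=2\Lambda/\alpha$, where $\alpha$ belongs to the cluster at hand, put
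$$\tilde f(z,x)=\min_{u\in\mathbb T}\big(f(u,x)+\lambda|u-z|\big).$$
This operation commutes with shifts.

**Lemma 4.2.** *For all $f,f'$ and all $y,y'\in\mathbb T$:*

1. $\|\tilde f-\tilde f'\|_\infty\le\|f-f'\|_\infty$;
2. $\|\tilde f^{\,y}-\tilde f^{\,y'}\|_\infty\le\lambda|y-y'|$;
3. *if $\omega_f(\alpha)\le\Lambda$, then $\|f-\tilde f\|_\infty\le\Lambda$.*

*Proof.* The first two bounds hold for each term of the minimum, and hence for the minimum. For the third, taking $u=z$ shows $\tilde f\le f$. A shortest arc from $z$ to $u$ has length at most $2|u-z|$. It can be divided into at most $2|u-z|/\alpha+1$ arcs of length at most $\alpha$. Across each of them $f(\cdot,x)$ changes by at most $\Lambda$. Thus $f(u,x)\ge f(z,x)-\lambda|u-z|-\Lambda$, which gives $\tilde f\ge f-\Lambda$. ∎

**Answering a query.** For each cluster $C$ we store the functions $\tilde f^{\,z_f}$, for $f\in C$, in a $(\Gamma+1,2)$-structure $\mathcal D_C$ from Section 2. Algorithm 1 answers a query.

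> **Algorithm 1** (search under $\mathtt d_\circ$ at radius 1).
> Query the tree of signatures with $\Sigma_q$. For each reported cluster $C$:
>
> 1. Compute the set $Z$ of Lemma 4.1, and compute $\tilde q$.
> 2. Choose a set $Y\subset\mathbb T$ of $O(\Lambda|Z|)$ points, so that every point of $\mathbb T$ within $\alpha$ of $Z$ is within $1/\lambda$ of $Y$.
> 3. For each $y'\in Y$, query $\mathcal D_C$ with $\tilde q^{\,y'}$. If it returns the entry of some $f'\in C$ with $\mathtt d_\circ(q,f')\le10\Gamma+14$, output $f'$ and stop.
>
> If no cluster produces an output, return nothing.

**Lemma 4.3.** *Algorithm 1 gives a $(10\Gamma+14,\,1)$-structure for $\mathtt d_\circ$, with space $s^{O(1)}n^{1+\varepsilon}$ and query time $s^{O(1)}\log^2n$.*

*Proof.* Step 3 checks the distance of any output. So we need to show that there is an output when $\|q^y-f\|_\infty\le1$ for some $f\in P$ and $y\in\mathbb T$.

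By (4.2) and Lemma 2.3, some reported cluster $C$ contains $f$. By Lemma 4.1, some $y'\in Y$ has $|y'-yz_f|\le1/\lambda$. Parts 2 and 1 of Lemma 4.2 give
$$\|\tilde q^{\,y'}-\tilde f^{\,z_f}\|_\infty\le\|\tilde q^{\,y'}-\tilde q^{\,yz_f}\|_\infty+\|\tilde q^{\,yz_f}-\tilde f^{\,z_f}\|_\infty\le2.$$
So $\mathcal D_C$ returns the entry of some $f'\in C$, at sup distance at most $2(\Gamma+1)$ from $\tilde q^{\,y'}$.

Part 3 of Lemma 4.2 applies to both $f$ and $f'$. Hence $\|f'-\tilde f'\|_\infty\le\Lambda$, and
$$\|q-\tilde q\|_\infty\le\|q^y-f\|_\infty+\|f-\tilde f\|_\infty+\|\tilde f-\tilde q^{\,y}\|_\infty\le\Lambda+2.$$
Together these give
$$\mathtt d_\circ(q,f')\le(\Lambda+2)+2(\Gamma+1)+\Lambda=10\Gamma+14,$$
so $f'$ passes the check.

The structures $\mathcal D_C$ use space $s^{O(1)}\sum_C|C|^{1+\varepsilon}\le s^{O(1)}n^{1+\varepsilon}$. A query visits $O(\log n)$ clusters. In each it makes $s^{O(1)}$ searches, and each search takes time $s^{O(1)}\log n$. ∎

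Combining Lemma 4.3, Lemma A.1 and (4.1) gives our last result.

**Theorem 4.1.** *A set of $n$ planar shapes of complexity $s$ can be preprocessed in deterministic polynomial time into a structure of size $s^{O(1)}n^{1+\varepsilon}$. For every planar query shape of complexity $s$, it returns an $O(\varepsilon^{-1}\log\log s)$-nearest neighbor under $\mathtt d_R$ in time $s^{O(1)}\log^4n$.*

## 5 Conclusion

Retrieval under rigid motions, for polyhedral shapes in fixed dimension and for curved shapes in the plane, admits the same approximation factor and the same exponent of $n$ as Indyk's structure for $\ell_\infty^s$. No resolution parameter is needed. The key step is to cut the fixed-dimensional space that contains the graphs of the distance functions, so the number of tests is polynomial in $s$.

Two questions remain. First, the alignment in Section 4 uses that the rotation group is a circle, so that one level crossing locates the rotation. We do not know how to extend it to curved shapes in $\mathbb R^3$. Second, our exponents of $s$ come from general quantifier elimination and are large. It would be useful to know whether polygons admit a query time nearly linear in $s$.

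## References

- [ABB95] H. Alt, B. Behrends, J. Blömer. Approximate matching of polygonal shapes. *Ann. Math. Artif. Intell.* 13, 1995.
- [ACP08] A. Andoni, D. Croitoru, M. Pătraşcu. Hardness of nearest neighbor under L-infinity. *FOCS*, 2008.
- [AG00] H. Alt, L. J. Guibas. Discrete geometric shapes: matching, interpolation, and approximation. In *Handbook of Computational Geometry*, 2000.
- [AM94] P. K. Agarwal, J. Matoušek. On range searching with semialgebraic sets. *Discrete Comput. Geom.* 11, 1994.
- [BCDH] F. Brüning, S.-W. Cheng, A. Driemel, H. Huang. Solving proximity problems for polygonal shapes via polynomials. arXiv:2308.05998.
- [BPR06] S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd edition. Springer, 2006.
- [BS16] A. Backurs, A. Sidiropoulos. Constant-distortion embeddings of Hausdorff metrics into constant-dimensional $\ell_p$ spaces. *APPROX/RANDOM*, 2016.
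- [CEGS91] B. Chazelle, H. Edelsbrunner, L. J. Guibas, M. Sharir. A singly exponential stratification scheme for real semi-algebraic varieties and its applications. *Theoret. Comput. Sci.* 84, 1991.
- [FI99] M. Farach-Colton, P. Indyk. Approximate nearest neighbor algorithms for Hausdorff metrics via embeddings. *FOCS*, 1999.
- [GMO99] M. T. Goodrich, J. S. B. Mitchell, M. W. Orletsky. Approximate geometric pattern matching under rigid motions. *IEEE Trans. Pattern Anal. Mach. Intell.* 21, 1999.
- [HIM12] S. Har-Peled, P. Indyk, R. Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. *Theory of Computing* 8, 2012.
- [Ind01] P. Indyk. On approximate nearest neighbors under $\ell_\infty$ norm. *J. Comput. Syst. Sci.* 63, 2001.
- [PT19] J. M. Phillips, P. Tang. Sketched MinDist. arXiv:1907.02171, 2019.
- [WZ26] N. White, T. Zhang. Approximate nearest neighbor in ultra-high dimensional $\ell_\infty$. arXiv:2609.09427, 2026.

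## A From a Fixed Radius to the Nearest Neighbor

This reduction is due to Har-Peled, Indyk and Motwani [HIM12]. We include a proof of the form that we use.

**Lemma A.1.** *Let $P$ be a set of $n$ points in a pseudometric space, and let $c\ge1$. Suppose that every $P'\subset P$ has, for every $r>0$, a $(c,r)$-structure with space at most $\sigma|P'|^{1+\varepsilon}$ and query time at most $Q$. Then $6c$-nearest neighbors in $P$ can be found with space $O(\sigma n^{1+\varepsilon}\log n\log(cn))$ and query time $O(Q\log n\log(cn))$. Given the pairwise distances in $P$, the reduction takes polynomial time.*

*Proof.* Merge points at distance zero, and build a tree recursively. A single point forms a leaf. At a set $P'$ of size $m\ge2$, let $\rho>0$ be the smallest value for which joining all pairs at distance at most $\rho$ creates a component with more than $m/2$ points.

Let $P_0$ contain one point from each component of that graph. Let $P_1,\dots,P_k$ be the components obtained by joining only the pairs at distance less than $\rho$. The sets $P_0,\dots,P_k$ are the children of $P'$. Each has size at most $\lceil m/2\rceil$, and $|P_0|\le k$. At $P'$ we store a $(c,r_i)$-structure for each radius $r_i=2^i\rho/(4c)$, from $i=0$ until $r_i\ge n^2\rho$.

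A query at a leaf returns its point. At any other node, it finds the smallest $i$ whose structure returns a point $p$. There are three cases.

- If $i=0$, the nearest neighbor in $P'$ is within $\rho/2$ of $p$. It lies in the same set $P_j$, $j\ge1$, as $p$, and we continue there.
- If $i>0$, no point of $P'$ is within $r_i/2$ of the query. So $p$ is a $2c$-nearest neighbor in $P'$, and we return it.
- If there is no such $i$, the distance $\Delta$ from the query to $P'$ exceeds $n^2\rho$. Then $P_0$ has a point within $\Delta+n\rho\le(1+1/n)\Delta$, and we continue in $P_0$.

The depth is $O(\log n)$ and at most $n$, so the overall factor is at most $2c(1+1/n)^n<6c$. Each node uses $O(\log(cn))$ radii, which gives the query time.

Finally, $\sum_{j=0}^k(|P_j|-1)\le(k-1)+(m-k)=m-1$. Hence the sets of size at least 2 on any one level have total size at most $2n$. The sum of their $(1+\varepsilon)$-th powers is then at most $2n^{1+\varepsilon}$, which gives the space bound. ∎
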